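\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fut}{\mathbf{Fut}}
\DeclareMathOperator{\Ent}{\mathbf{Ent}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
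\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{d}^c}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ld}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\lext}{\ell_{\mathrm{ext}}}

\title{Extremal faces and scalar-flat K\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apostolov, Lahdili and Pan showed that if a polarized manifold $(X,L)$ is extremal, then the cone over $(X\times\PP^k, L\boxtimes\cO(1))$ has a scalar-flat K\"ahler cone metric for all large $k$. We prove that $X$ need not be extremal: it suffices that one submanifold lying over a suitable face of the moment polytope is. The conclusion holds for $L^p\boxtimes \cO(1)$ whenever $pk$ is large, so $k=1$ is allowed. For toric manifolds no hypothesis is needed, and the bound on $pk$ depends only on the dimension. For non-rational surfaces our condition is also necessary.
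\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A smooth polarized manifold $(X,L)$ of dimension $n$ determines the complex cone $Y(X,L)=(L^{-1})^\times$. We consider K\"ahler cone metrics that are invariant under a maximal torus of $\Aut(X,L)$ and have their Reeb field in its Lie algebra. We call $Y(X,L)$ \emph{scalar-flat} if one of them has zero scalar curvature. This amounts to a Sasaki structure of constant positive transversal scalar curvature on the link.

Since the Reeb field may vary, this can happen when $X$ has no cscK metric. Boyer, Huang, Legendre and T{\o}nnesen-Friedman asked whether an extremal Sasaki manifold always has a constant scalar curvature structure in its Sasaki cone \cite{BHLT0}, and later found counterexamples \cite{BHLT1}. Apostolov, Lahdili and Pan \cite{ALP} showed that the answer becomes positive after joining with a large sphere. Put
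\[
\cY_{p,k}:=Y\big(X\times\PP^k,\;L^p\boxtimes\cO_{\PP^k}(1)\big),\qquad p,k\geq1 .
\]
The link of this cone is the join of weight $(p,1)$ of the link of $Y(X,L)$ with $\mathbb S^{2k+1}$. By \cite[Theorem A]{ALP}, if $2\pi c_1(L)$ contains an extremal metric, then $\cY_{1,k}$ is scalar-flat for $k\geq k_0(X,L)$. That proof perturbs the extremal metric, and leaves open the following question.

\begin{prob}\label{prob}
For which $(X,L)$ is $\cY_{p,k}$ scalar-flat when $k$ or $p$ is large?
\end{prob}

We show that extremality is needed only along a submanifold, which may be a point. Below, $\Aut_{\rm r}$ is the reduced automorphism group.

\begin{defn*}
An \emph{extremal face} of $(X,L)$ is a connected submanifold $F$, of some codimension $r\geq0$, such that for some maximal torus $\T\subset\Aut_{\rm r}(X)$:
\begin{enumerate}
\item[(i)] $F$ is a component of the fixed locus of an $r$-dimensional subtorus $G\subset\T$;
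\item[(ii)] the image of $\T$ in $\Aut_{\rm r}(F)$ is a maximal torus;
\item[(iii)] $F$ has an extremal metric in $2\pi c_1(L|_F)$.
\end{enumerate}
\end{defn*}

The case $F=X$ is the hypothesis of \cite{ALP}. Other examples are the torus fixed points of a toric manifold, and any cscK divisor with trivial $\Aut_{\rm r}$ that is fixed pointwise by a $\C^*$-action on $X$. In these examples $X$ itself may be relatively K-unstable.

\begin{bigthm}\label{thm:A}
If $(X,L)$ has an extremal face, there is a constant $\Lambda=\Lambda(X,L)>0$ with the following property. Let $(Z,L_Z)$ be a polarized manifold of any dimension $k\geq1$, with a metric of constant scalar curvature $s_Z$ in $2\pi c_1(L_Z)$. If $p\,s_Z\geq\Lambda k$, then $Y(X\times Z,L^p\boxtimes L_Z)$ is scalar-flat. In particular, $\cY_{p,k}$ is scalar-flat whenever $pk\geq\Lambda$.
\end{bigthm}

When $F=X$, the proof also covers orbifolds and negative $s_Z$ (Theorem~\ref{thm:weighted}). It thus recovers the existence results of \cite{ALP}, and removes from \cite[Theorem 4.3]{ALP} the requirement that $\dim Z$ be large. For toric manifolds the bound is uniform.

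\begin{bigthm}\label{thm:B}
For each $n$ there is a single constant $\Lambda(n)$ for which the conclusion of Theorem~\ref{thm:A} holds for every smooth polarized toric manifold of dimension $n$.
\end{bigthm}

Some hypothesis is necessary in general, and none of (i), (ii), (iii) can be omitted (Example~\ref{ex:sharp}). For non-rational surfaces we obtain a complete answer to Problem~\ref{prob}.

\begin{bigcor}\label{cor:C}
For a smooth polarized non-rational surface $(X,L)$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cY_{p,k}$ is scalar-flat for some $(p,k)$;
\item[(b)] $\cY_{p,k}$ is scalar-flat whenever $pk$ is large;
\item[(c)] $2\pi c_1(L)$ contains a cscK metric, or $\Aut_{\rm r}(X)$ contains $\C^*$.
\end{enumerate}
\end{bigcor}

We do not solve Problem~\ref{prob} for all $(X,L)$, and we do not give a numerical value for $\Lambda$.

\smallskip
Apart from \cite{ALP} and its precursor \cite{ALL} on K\"ahler--Ricci solitons, the closest results rely on explicit Calabi-type metrics. Admissible projective bundles over non-negative cscK bases are treated in \cite{BHLT1}. Boyer and T{\o}nnesen-Friedman \cite{BT} find constant scalar curvature rays on $\mathbb S^3$-joins over the ruled surfaces $\PP(\cO\oplus\mathcal L)$; in that special case no threshold is needed. Additional solutions far from the regular Reeb field were observed by Legendre \cite{Le} on $\mathbb S^2\times\mathbb S^3$, and by Inoue \cite{In} for $\mu$-cscK metrics on $\PP^1$. The solutions we attach to a proper face are of this kind.

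\smallskip
Here is the plan of the proof. As in \cite{ALP}, we use \cite{AC} to turn the problem into a weighted cscK equation on $X$. We choose the Reeb field so that the weight concentrates near $F$. Away from $F$ we have no approximate solution, so we prove that the weighted Mabuchi energy is coercive and apply the existence theorem of Jubert and Pan \cite{JP}. Near $F$, a partial Legendre transform turns a potential on $X$ into a concave family of potentials on $F$. The leading term of the energy is a toric functional on an orthant, which forces the family to be almost constant. The next term is the relative Mabuchi energy of $F$. Away from $F$, the curvature of $Z$ dominates all other terms.

\section{Weighted cscK metrics and K\"ahler cones}

\subsection{The weighted Mabuchi energy}
We use the formalism of \cite{La}. Fix a maximal torus $\T\subset\Aut_{\rm r}(X)$ and a $\T$-invariant metric $\om\in2\pi c_1(L)$, with moment map $\mu_\om$ and moment polytope $P$. Let $\cH(X)$ be the space of invariant K\"ahler potentials. Write $\om_\vp=\om+\ddc\vp$, $\mu_\vp=\mu_\om+\dc\vp$ and $\om^{[n]}=\om^n/n!$, where $\ddc=2i\partial\bar\partial$.

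An \emph{equivariant form} is an invariant closed $(1,1)$-form $\theta$ together with a moment map $\mu_\theta$. Examples are $(\ddc\phi,\dc\phi)$ and $(\Ric(\om),\frac12\Delta\mu_\om)$. For a function $g$ on $P$ put
\[
\MA_g(\vp)=g(\mu_\vp)\,\om_\vp^{[n]},\qquad
\MA^\theta_g(\vp)=g(\mu_\vp)\,\theta\wedge\om_\vp^{[n-1]}+\langle \dd g(\mu_\vp),\mu_\theta\rangle\,\om_\vp^{[n]} .
\]
The total masses are independent of $\vp$. These operators have the primitives
\[
\E_g(\vp)=\int_0^1\!\!\int_X\vp\,\MA_g(t\vp)\,\dd t,\qquad \E^\theta_g(\vp)=\int_0^1\!\!\int_X\vp\,\MA^\theta_g(t\vp)\,\dd t .
\]
The derivative of $\MA_g$ in the direction $\phi$ is $\MA_g^{\ddc\phi}$, and $\int\phi'\MA_g^{\ddc\phi}$ is symmetric in $\phi,\phi'$. Hence
\begin{equation}\label{eq:sym}
\E_g^{\ddc\phi}(\vp)=\int_X\phi\,\big(\MA_g(\vp)-\MA_g(0)\big).
\end{equation}

For $v>0$, the \emph{$(v,w)$-cscK metrics} are the solutions of $\Scal_v(\om_\vp)=w(\mu_\vp)$, where $\Scal_v$ is the weighted scalar curvature of \cite{La}. They are the critical points of
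\begin{equation}\label{eq:M}
\M_{v,w}(\vp)=\int_X\log\frac{\om_\vp^n}{\om^n}\,\MA_v(\vp)-2\E_v^{\Ric(\om)}(\vp)+\E_w(\vp).
\end{equation}
The Futaki invariant of an affine function $f$ is
\begin{equation}\label{eq:Fut}
\Fut_{v,w}(f)=2\int_X\MA_{fv}^{\Ric(\om)}(0)-\int_X\MA_{fw}(0)=\M_{fv,fw}(\vp)-\M_{fv,fw}(\vp+1).
\end{equation}
Both expressions are linear in $(v,w)$ and make sense for all smooth weights. If $\Fut_{v,w}\equiv0$, then $\M_{v,w}$ is a $\T^\C$-invariant function of the metric. Put
\[
I(\vp,\vp')=\int_X(\vp-\vp')(\om_{\vp'}^{[n]}-\om_\vp^{[n]}),\qquad \Ent(\vp)=\int_X\log\frac{\om_\vp^n}{\om^n}\,\om_\vp^{[n]}\geq 0 .
\]
We call $\M_{v,w}$ \emph{coercive} if $\M_{v,w}(\vp)\geq\delta\inf I(\,\cdot\,,0)-C$ for some $\delta,C>0$, the infimum being over the $\T^\C$-orbit of $\om_\vp$.

\begin{thm}[{\cite{AJL}, \cite[Theorem B]{JP}}]\label{thm:JP}
Let $v>0$, let $w$ be the product of a positive weight and an affine function, and suppose $\Fut_{v,w}\equiv0$. Then a $(v,w)$-cscK metric exists in $2\pi c_1(L)$ if and only if $\M_{v,w}$ is coercive.
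\end{thm}

Our weights $v$ are not log-concave, so we need the generality of \cite{JP}. Extremal metrics are the case $(v,w)=(1,\lext)$, where $\lext$ is the unique affine function with $\Fut_{1,\lext}\equiv0$.

\subsection{From weighted metrics to cones}
Let $N=\dim X$ for the moment. By \cite{AC} (see \cite[Corollary 2.5]{ALP}), the link of $Y(X,L)$ has a Sasaki structure of constant transversal scalar curvature $c$ if and only if $X$ has an $(\ell^{-N-1},c\,\ell^{-N-2})$-cscK metric for some positive affine function $\ell$. The cone is scalar-flat if and only if this holds with $c>0$.

\begin{lem}\label{lem:product}
Let $Z$ be as in Theorem~\ref{thm:A}, and put $m=n+k+1$ and $s=p\,s_Z$. Suppose that $2\pi c_1(L)$ contains a $(v,w)$-cscK metric $\om_X$ with
\begin{equation}\label{eq:weights}
v=\ell^{-m},\qquad w=c\,\ell^{-m-1}-s\,\ell^{-m},
\end{equation}
where $\ell>0$ is affine and $c>0$. Then $Y(X\times Z,L^p\boxtimes L_Z)$ is scalar-flat.
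\end{lem}

\begin{proof}
We have $\Scal_v(\om_X+\om_Z/p)=\Scal_v(\om_X)+sv=c\,\ell^{-m-1}$. Multiply this metric by $p$ and apply the correspondence above to $X\times Z$.
\end{proof}

\subsection{A criterion for coercivity}

\begin{lem}\label{lem:crude}
There is $C_0=C_0(X,\om)$ such that, for all smooth weights $v\geq0$ and $w$, and all $\vp\leq0$ in $\cH(X)$,
\[
\M_{v,w}(\vp)\geq(\min v)\Ent(\vp)-C_0\max v+\E_{w+C_0(v+|\dd v|)}(\vp).
\]
\end{lem}

\begin{proof}
Since $t\log t\geq-1/e$, the first term of \eqref{eq:M} is at least $(\min v)\Ent(\vp)-C\max v$. Write $\om_t=\om_{t\vp}$, and evaluate $v$ and $\dd v$ at $\mu_{t\vp}$. As $\vp\leq0$,
\[
-2\E_v^{\Ric(\om)}(\vp)\geq-C\int_0^1\!\!\int_X(-\vp)\big(v\,\om\wedge\om_t^{[n-1]}+|\dd v|\,\om_t^{[n]}\big)\dd t .
\]
Moreover,
\[
v\,\om\wedge\om_t^{[n-1]}=n\MA_v(t\vp)-t\tfrac{\dd}{\dd t}\MA_v(t\vp)+\langle\dd v,\mu_{t\vp}-\mu_\om\rangle\,\om_t^{[n]} .
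\]
Multiply by $-\vp$ and integrate by parts in $t$. The boundary term $\int\vp\MA_v(\vp)$ is non-positive. So the double integral is at most $-(n+1)\E_v(\vp)-C\E_{|\dd v|}(\vp)$.
\end{proof}

\begin{lem}\label{lem:criterion}
Let $v>0$ and $\Fut_{v,w}\equiv0$. Suppose there are constants $\delta>0$ and $C_\vep$ such that every $\T^\C$-orbit of invariant metrics contains some $\om_\vp$ with $\vp\leq0$ and
\[
\M_{v,w}(\vp)+\vep\Ent(\vp)\geq-\delta\,\E_1(\vp)-C_\vep\qquad\text{for all }\vep>0 .
\]
Then $\M_{v,w}$ is coercive.
\end{lem}

\begin{proof}
Lemma~\ref{lem:crude} gives $\Ent(\vp)\leq C(\M_{v,w}(\vp)-\E_1(\vp)+1)$. Take $\vep=\delta/2C$, and use $I(\vp,0)\leq-(n+1)\E_1(\vp)$.
\end{proof}

\subsection{Comparison of potentials}
Let $(F,\eta)$ be a compact K\"ahler manifold of dimension $d\geq1$. The functional $I(\,\cdot\,,u')$ is comparable to a convex functional. By \cite[Theorem 1.8 and Lemma 1.9]{BBEGZ}, with $\alpha=2^{1-d}$,
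\begin{gather}
I(u,u'')\leq C\big(I(u,u')+I(u',u'')\big),\label{eq:tri}\\
\int_F\dd(u-u')\wedge\dc(u-u')\wedge\eta_{u''}^{d-1}\leq C\,I(u,u')^\alpha\big(I(u,u'')+I(u',u'')\big)^{1-\alpha}.\label{eq:grad}
\end{gather}
Put
\[
\dist(u,u')=\int_F|u-u'|\,(\eta+\eta_u+\eta_{u'})^d,\qquad \|u\|=\dist(u,0).
\]
If the differential of a functional $\Psi$ at $u$ is a measure dominated by $C(\eta+\eta_u)^d$, then integration along a segment gives $|\Psi(u)-\Psi(u')|\leq C\dist(u,u')$. We then call $\Psi$ \emph{Lipschitz}. This applies to $\E_g$, to $\E_g^\theta$, and to $u\mapsto\int u\,(\ddc u)^i\wedge\Theta$ for any fixed closed form $\Theta$ of bidegree $(d-i,d-i)$.

\begin{lem}\label{lem:dist}
For each $\vep>0$ there is $C_\vep$ such that for all $u,u'\in\cH(F)$
\[
\dist(u,u')\leq\vep\big(1+I(u',0)\big)+C_\vep I(u,u')+C|\E_1(u)-\E_1(u')| .
\]
\end{lem}

\begin{proof}
Let $\phi=u-u'$, let $\bar\phi$ be its mean for $\eta^d$, and let $u''=(u+u')/3$. Then $3\eta_{u''}=\eta+\eta_u+\eta_{u'}$. Put $\Theta=\sum_i\eta_{u''}^i\wedge\eta^{d-1-i}\leq C\eta_{u''}^{d-1}$. We have
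\[
\int|\phi-\bar\phi|\,\eta_{u''}^d=\int|\phi-\bar\phi|\,\eta^d-\int\dd|\phi-\bar\phi|\wedge\dc u''\wedge\Theta .
\]
By the Poincar\'e and Cauchy--Schwarz inequalities, and then \eqref{eq:tri} and \eqref{eq:grad}, this is at most
\[
C\Big(\int\dd\phi\wedge\dc\phi\wedge\eta_{u''}^{d-1}\Big)^{\frac12}\big(1+I(u'',0)\big)^{\frac12}
\leq C\,I(u,u')^{\frac\alpha2}\big(1+I(u',0)+I(u,u')\big)^{1-\frac\alpha2}.
\]
Also, $\E_1(u)-\E_1(u')$ is the integral of $\phi$ against a positive measure of fixed mass dominated by $C\eta_{u''}^d$. Hence $|\bar\phi|\leq C|\E_1(u)-\E_1(u')|+C\int|\phi-\bar\phi|\,\eta_{u''}^d$. Young's inequality finishes the proof.
\end{proof}

If $\int u\,\eta^d=0$, then $|\E_1(u)|\leq CI(u,0)$. Normalizing $u'$ in the same way, we deduce from the lemma that
\begin{equation}\label{eq:mixed}
\int_F|u|\,\eta_{u'}^d\leq C\big(1+I(u,0)+I(u',0)\big)\qquad\text{when }\int_Fu\,\eta^d=0 .
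\end{equation}

\section{A family of weights on the orthant}

Fix $r\geq1$. For $y\in\R^r_+=[0,\infty)^r$ write $|y|=y_1+\dots+y_r$. Let $\dd\sigma$ be Lebesgue measure on the facets of $\R^r_+$. For $m\in[r+2,\infty]$ and $b\in\R$, put $q=m-r$ and
\[
V(h)=(1+h/m)^{-m},\qquad W(h)=(b-h)(1+h/m)^{-m-1}.
\]
Formulas with $m=\infty$ are understood as limits. Given $a\in(0,\infty)^r$, the functions $V,W$ and their derivatives are evaluated at $h=\langle a,y\rangle$ unless an argument is shown. Define measures on $\R^r_+$ by
\[
\tau=2V\dd\sigma-W\dd y,\qquad\tau'=2V'\dd\sigma-W'\dd y,\qquad\nu=V\dd\sigma+(V+|W|)\,\dd y ,
\]
and put $A=\int V\dd y$. We write $\tau(f)=\int f\,\dd\tau$.

For $h\geq0$, the quantity $(1+h/m)^{-m}$ decreases with $m$. So if $(a,b)$ stays in a compact set and $q\geq q_0\in\{2,3\}$, then, uniformly in $m$,
\begin{equation}\label{eq:decay}
V+|W|\leq C(1+|y|)^{-r-q_0},\qquad|V'|+|V''|\leq CV,\qquad|W'|+|W''|\leq C(V+|W|).
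\end{equation}

\subsection{The balanced parameters}

\begin{lem}\label{lem:moments}
We have
\[
\tau(1)=A\Big(r+\frac qm(2|a|-b)\Big),\quad
\tau'(1)=A-\frac{q+1}m\tau(1),\quad
\tau(y_i)=\frac A{a_i}\Big(2|a|-2a_i-b+\frac{m(r+1)}{q-1}\Big).
\]
If $\tau(1)=0$, then $\tau(y_i)=2A(a_*/a_i-1)$, where $a_*=m^2/(2q(q-1))$. Hence $(a,b)\mapsto(\tau(1),\tau(y_1),\dots,\tau(y_r))$ has a unique zero, and it is nondegenerate. It is given by $a_i=a_*$ and $b=2ra_*+rm/q$.
\end{lem}

\begin{proof}
With $\ell=1+h/m$ we have $W=(m+b)\ell^{-m-1}-m\ell^{-m}$. All the integrals are then obtained from
\[
\int_{\R^r_+}(\alpha_0+\langle\alpha,y\rangle)^{-j}\dd y=\frac{\Gamma(j-r)}{\Gamma(j)}\,\frac{\alpha_0^{r-j}}{\alpha_1\cdots\alpha_r},
\]
its analogue on the facets, and their derivatives in the $\alpha_i$.
\end{proof}

We call this zero the \emph{balanced} value of $(a,b)$. At that value, direct differentiation shows that the matrix
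\begin{equation}\label{eq:Q}
Q_{il}=2V\Big(y_i\delta_{il}+\frac{a_*}m\,y_iy_l\Big)\qquad\text{satisfies}\qquad\sum_{i,l}\partial_i\partial_lQ_{il}=-W .
\end{equation}
It is positive definite on the open orthant.

\subsection{Uniform stability}
The next statement uses Donaldson's integration by parts and compactness arguments \cite{Do}. Put $y_0=(1,\dots,1)$.

\begin{prop}\label{prop:stable}
Let $m_j\to m\in[r+2,\infty]$, and let $(a_j,b_j)$ converge to the balanced value for $m$. Let $\chi_j:\R^r_+\to[0,1]$ be measurable, and equal to $1$ on $\{|y|\leq R_j\}$, where $R_j\to\infty$. Then there is $\delta_0>0$ such that, for all large $j$,
\[
\tau_j(\chi_jf)\geq\delta_0\int\chi_jf\,\dd\nu_j
\]
for every finite convex function $f\geq0$ with $f(y_0)=0$, defined on a convex polytope in $\R^r_+$ outside which $\chi_j$ vanishes.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, there are such functions $f_j$ with $\int\chi_jf_j\,\dd\nu_j=1$ and $\limsup\tau_j(\chi_jf_j)\leq0$. They are bounded in $L^1_{\rm loc}(\dd y+\dd\sigma)$. So we may assume that they converge, locally uniformly on the open orthant, to a convex function $f\geq0$ with $f(y_0)=0$ and $\int Vf\,\dd y\leq1$.

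By convexity, $f_j(y)\leq f_j(y|_{y_i=0})+f_j(y|_{y_i=t})$ when $y_i\leq1\leq t\leq2$. Thus the integral of $f_j$ over $\{y_i\leq\vep,\ |y|\leq T\}$ is at most $C_T\,\vep$. Hence $f_j\to f$ in $L^1_{\rm loc}(\R^r_+,\dd y)$.

There is $T_0$ such that $-W_j\geq V_j$ on $\{|y|\geq T_0\}$ for all $j$. Therefore $\tau_j\geq\frac12\nu_j$ on this set, and $\tau_j\geq\frac12\nu_j-C\,\dd y$ on its complement. This forces $\int_{|y|\leq T_0}f\,\dd y>0$.

For $T\geq\max(T_0,1)$ let $g_T=g(|y|/T)$, where $0\leq g\leq1$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. On the facet $\{y_i=0\}$ we have $Q_{il}=0$ and $\sum_l\partial_l(g_TQ_{il})=2g_TV$. So for smooth $\phi$
\[
\int g_T\langle Q,\Hess\phi\rangle=2\int g_TV\phi\,\dd\sigma+\int\phi\sum\partial_i\partial_l(g_TQ_{il})\,\dd y .
\]
For finite convex $\phi$ the inequality ``$\leq$'' still holds, with the left side taken over the open orthant. To see this, mollify $\phi(\cdot+\vep y_0)$ and use upper semicontinuity at the boundary. By \eqref{eq:Q}, the sum on the right equals $-g_TW$, up to an error $O(V)$ supported in $\{T\leq|y|\leq2T\}$.

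For large $j$ we have $\tau_j(\chi_jf_j)\geq\tau_j(g_Tf_j)=\tau(g_Tf_j)+o(1)$. Letting $j\to\infty$ gives
\[
0\geq\int g_T\langle Q,\Hess f\rangle-C\int_{T\leq|y|\leq2T}Vf\,\dd y .
\]
As $T\to\infty$ we obtain $\Hess f=0$. Since $f\geq0=f(y_0)$, it follows that $f=0$, a contradiction.
\end{proof}

\section{The Mabuchi energy near a face}\label{sec:face}

In this section $F$ is an extremal face of codimension $r\geq1$ and dimension $d\geq1$.

\subsection{K\"ahler reduction}
As $G$ acts effectively, its weights on the normal bundle of $F$ form a basis of its character lattice. This identifies $G$ with $(S^1)^r$ and splits the normal bundle as $N_1\oplus\dots\oplus N_r$. Write $\T=G\times\T'$. By (ii), $\T'$ acts on $F$ as a maximal torus. Write the moment map as $(x,z)$, with $x=0$ on $F$. Then $x$ takes values in $\R^r_+$.

The function $|x|$ is a Hamiltonian for the diagonal circle of $G$. Its minimum set is $F$ and its critical values are integers. So the attracting set $U$ of $F$ contains $\{|x|<1\}$, for every invariant metric. The circle acts with weight one on the normal bundle. Hence \cite{BB} identifies the Zariski open set $U$ equivariantly with the total space of $\pi:N_1\oplus\dots\oplus N_r\to F$.

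Choose invariant hermitian metrics on the $N_i$. Let $\rho_i$ be the logarithm of the norm of the $i$-th component, and $U_i=\{\rho_i=-\infty\}$. Then $\ddc\rho_i=\pi^*\theta_i+2\pi[U_i]$ for $\T'$-equivariant forms $\theta_i$ on $F$. Put
\[
\eta=\om|_F,\qquad\eta_x=\eta+\sum x_i\theta_i,\qquad
\Omega=\pi^*\eta^{[d]}\wedge\bigwedge_i\dd\rho_i\wedge\dc\rho_i .
\]
Since $L|_U\cong\pi^*(L|_F)$ equivariantly, we can write $\om_\vp=\pi^*\eta+\ddc\Phi$ on $U$, compatibly with moment maps. Here $\Phi=\Phi_0+\vp$ with $\Phi_0$ fixed. The function $\Phi$ is convex in $\rho$, and $x=\partial_\rho\Phi$. Define functions on $F$ by
\[
u_x=\inf_{\rho\in\R^r}\big(\Phi(\cdot,\rho)-\langle x,\rho\rangle\big).
\]
They are concave in $x\in\R^r$, with the value $-\infty$ allowed.

We recall the description of K\"ahler quotients by this transform (see \cite{BG}). For $x\in\R^r_+$ with $|x|<1$, the map $\pi$ identifies the quotient at level $x$ with $F$. The function $u_x$ is smooth, and the reduced equivariant K\"ahler form is $\eta_x+\ddc u_x$. If $x_i=0$, the quotient is taken inside $U_i$. A variation $\dot\vp$ induces the variation $\dot u_x=\dot\vp$ on the level set. For invariant $\phi$ supported in $\{|x|<1\}$,
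\begin{equation}\label{eq:DH}
\pi_*\big(\phi\,\om_\vp^{[n]}\big)=(2\pi)^r\int_{\R^r_+}\phi\,(\eta_x+\ddc u_x)^{[d]}\,\dd x .
\end{equation}

For a weight $g(x,z)$, let $\E_g[x]$ and $\E_g^{\Ric}[x]$ be the energies on $F$ with reference form $\eta_x$ and weight $g(x,\cdot)$. The second is twisted by $\Ric(\eta)$. We omit $[x]$ when the reference form is $\eta$. Put
\[
\mathbf P_{v,w}(\vp)=\int_{\R^r_+}\big(\E_w[x]-2\E_v^{\Ric}[x]\big)(u_x)\,\dd x-2\int_{\partial\R^r_+}\E_v[x](u_x)\,\dd\sigma .
\]

\begin{lem}\label{lem:reduction}
Let $g,v,w$ be smooth weights supported where $|x|$ is small. Up to additive constants independent of $\vp$,
\begin{align}
\E_g(\vp)&=(2\pi)^r\int_{\R^r_+}\E_g[x](u_x)\,\dd x,\label{eq:redE}\\
\M_{v,w}(\vp)&=\int_X\log\frac{\om_\vp^{[n]}}\Omega\,\MA_v(\vp)+(2\pi)^r\,\mathbf P_{v,w}(\vp).\label{eq:redM}
\end{align}
If $v\geq0$ and $\pi_*\MA_v(\vp)=e^\phi\eta^{[d]}$, then for each $\vep>0$ there is $C_\vep$, independent of $\vp$, with
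\begin{equation}\label{eq:redEnt}
\int_X\log\frac{\om_\vp^{[n]}}\Omega\,\MA_v(\vp)\geq\int_F\phi\,e^\phi\eta^{[d]}-\vep\Ent(\vp)-C_\vep .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:DH}, the two sides of \eqref{eq:redE} have the same differential.

The volume form $\Omega$ is $G^\C$-invariant. Its equivariant Ricci form is $\pi^*\Ric(\eta)$, whose moment map has zero $G$-component. The function $H=\log(\om^{[n]}/\Omega)$ differs from $2\sum\rho_i$ by a smooth function on $U$. Hence, equivariantly on $U$,
\[
\tfrac12\ddc H=\pi^*\Ric(\eta)+2\pi\sum[U_i]-\Ric(\om).
\]
The measures $\MA_v(t\vp)$, $0\leq t\leq 1$, are supported in a compact subset of $U$. So \eqref{eq:sym} extends to $\phi=H$ by approximation in $W^{1,1}_{\rm loc}(U)$. Up to a constant, this gives
\[
-2\E_v^{\Ric(\om)}(\vp)=\int H\MA_v(\vp)-2\E_v^{\pi^*\Ric(\eta)}(\vp)-4\pi\sum_i\E_v(\vp|_{U_i}).
\]
The trace of $\pi^*\Ric(\eta)$ with respect to $\om_\vp$ equals the trace of $\Ric(\eta)$ with respect to the reduced metric. Applying \eqref{eq:DH} on $U$ and on each $U_i$, and comparing differentials, we obtain \eqref{eq:redM}.

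Write $|\rho|=\sum|\rho_i|$. The measure $e^{\pi^*\phi-\vep|\rho|}\Omega$ has finite mass, independent of $\vp$. So, by Jensen's inequality, the relative entropy of $\MA_v(\vp)$ with respect to it is at least $-C_\vep$. As $v\log v$ is bounded, the left side of \eqref{eq:redEnt} is at least
\[
\int_F\phi\, e^\phi\eta^{[d]}-\vep\int_X|\rho|\,\MA_v(\vp)-C_\vep .
\]
On a resolution of the rational map $X\dashrightarrow F$, each $\rho_i$ is the logarithm of the norm of a rational section of the pull-back of $N_i$. Thus $\int e^{\alpha|\rho|}\om^n<\infty$ for some $\alpha>0$. Jensen's inequality now gives $\alpha\int|\rho|\,\om_\vp^{[n]}\leq\Ent(\vp)+C$, and we rescale $\vep$.
\end{proof}

\subsection{Vanishing of the Futaki invariant}
Fix a sequence $(m_j,\ld_j)$ with $\ld_j\to+\infty$, $m_j\geq n+2$ and $m_j\to m_\infty\in[n+2,\infty]$. We drop the index $j$. Note that $q\geq d+2\geq3$, so $\int(1+|y|)^2\dd\nu\leq C$ by \eqref{eq:decay}. From now on $C$, $C_\vep$, $O(\cdot)$ and $o(\cdot)$ are uniform in $j$ and $\vp$, while $C_j$ may depend on $j$.

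Our parameters are a vector $a\in(0,\infty)^r$ and an affine function $\gamma(z)=\beta+\langle\zeta,z\rangle$, both in compact sets. Put
\begin{equation}\label{eq:ansatz}
\begin{gathered}
y=\ld x,\qquad h=\langle a,y\rangle-\ld^{-1}\langle\zeta,z\rangle,\qquad b=2|a|+\frac mq\Big(r+\frac\beta\ld\Big),\\
v=V(h),\qquad w=\ld W(h).
\end{gathered}
\end{equation}
For large $j$ these are weights of the form \eqref{eq:weights}, with $\ell=1+h/m>0$, $s=m\ld$ and $c=\ld(m+b)>0$. By Lemma~\ref{lem:moments} and Taylor's formula,
\begin{gather}
\ld\tau(1)=-\beta A,\qquad\tau'(1)=A+O(\ld^{-1}),\label{eq:beta}\\
v=V-\ld^{-1}V'\langle\zeta,z\rangle+O(\ld^{-2}V),\qquad
w=\ld W-W'\langle\zeta,z\rangle+O\big(\ld^{-1}(V+|W|)\big).\label{eq:taylor}
\end{gather}
Also $\partial_zv=O(\ld^{-1}V)$.

Let $R=\ld^{1-1/(r+4)}$. Let $\chi=g(|y|/R)$, where $g$ is a smooth non-increasing cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Split
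\[
(v,w)=(v_1,w_1)+(v_2,w_2),\qquad(v_1,w_1)=(\chi v,\chi w),
\]
and put $\Gamma=(\ld/2\pi)^r$. By \eqref{eq:Fut} and \eqref{eq:decay}, for each fixed affine function $f$,
\begin{equation}\label{eq:tailFut}
\Gamma\,|\Fut_{v_2,w_2}(f)|\leq C\ld^{r+1}R^{-r-3}=o(\ld^{-1}).
\end{equation}
Similarly, $\ld\tau(\chi)=\ld\tau(1)+o(1)$, $\tau(\chi y_i)=\tau(y_i)+o(1)$ and $\tau'(\chi)=\tau'(1)+o(1)$.

Let $\lext$ be the extremal affine function of $(F,\eta,\T')$.

\begin{prop}\label{prop:futaki}
For large $j$ one can choose $(a,\gamma)$ so that $\Fut_{v,w}\equiv0$, with $a_i\to a_*(m_\infty)$ and $\gamma\to\lext$ as $j\to\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:Fut} and \eqref{eq:redM}, $(2\pi)^{-r}\Fut_{v_1,w_1}(f)$ is obtained from $-\mathbf P_{fv_1,fw_1}$ by replacing each $u_x$ with the constant $1$. For an affine function $f(z)$ we have
\[
\E_f[x](1)=\int_Ff\,\eta^{[d]}+\sum x_ic_i(f)+O(|x|^2),\qquad 2\E^{\Ric}_f[x](1)=\int_Ff\,\lext\,\eta^{[d]}+O(|x|),
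\]
where the $c_i$ are fixed linear forms. With \eqref{eq:beta}--\eqref{eq:tailFut} this gives, uniformly in the parameters,
\begin{align*}
\Gamma\Fut_{v,w}(x_i)&=\tau(y_i)\int_F\eta^{[d]}+o(1),\\
\Gamma\Fut_{v,w}(f)&=A\int_Ff\,(\lext-\gamma)\,\eta^{[d]}+\sum\tau(y_i)\,c_i(f)+o(1).
\end{align*}
By Lemma~\ref{lem:moments}, $\tau(y_i)=2A(a_*/a_i-1)+o(1)$. So the continuous maps $(a,\gamma)\mapsto\Gamma\Fut_{v,w}$ converge locally uniformly to a smooth map with a nondegenerate zero at $a_i=a_*(m_\infty)$, $\gamma=\lext$. The source and target have the same dimension. By the invariance of degree, these maps have zeros converging to that point.
\end{proof}

We fix this choice. Then $(a,b)$ converges to the balanced value, and $\tau(\chi y_i)=o(1)$.

\subsection{Coercivity}

\begin{prop}\label{prop:coercive}
For large $j$, the functional $\M_{v,w}$ is coercive.
\end{prop}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:criterion}. We index $u_x$ by $x$ or by $y=\ld x$, as convenient, and we work on $\{|y|\leq2R\}$ until Step 5.

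\smallskip
\noindent\emph{Step 1: normalization.}
Choose $B$ with $-B\eta\leq\theta_i\leq B\eta$, and put
\[
\kappa=1+B|x|\in[1,2],\qquad\tu_y=u_y/\kappa,\qquad e(y)=\kappa\,\E_1(\tu_y).
\]
Since $\eta_x\leq\kappa\eta$, all the $\tu_y$ lie in the same space $\cH(F)$. The function $e$ is concave, because $u_y$ is concave in $y$, $\kappa$ is affine, and $\E_1$ is increasing and concave.

By Yau's theorem \cite{Yau} there are $A_1>0$ and $\psi\in\cH(F)$ with
\[
\Gamma\,\pi_*\MA_{v_1}(\vp)=A_1\,\eta_\psi^{[d]},\qquad\int_F\psi\,\eta^d=0 .
\]
By \eqref{eq:DH}, $A_1=\int\chi V\dd y+O(\ld^{-1})=A+o(1)$, and $A_1$ does not depend on $\vp$.

We now move $\om_\vp$ in its orbit. The metric $\eta_\psi$ transforms equivariantly under $\T'^{\,\C}$, so we can arrange that $I(\psi,0)$ is within $1$ of its infimum on the $\T'^{\,\C}$-orbit. As $F$ is extremal, Theorem~\ref{thm:JP} gives $\delta_1>0$ such that its relative Mabuchi energy satisfies
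\begin{equation}\label{eq:MF}
\M^F(\psi):=\Ent(\psi)-2\E_1^{\Ric}(\psi)+\E_{\lext}(\psi)\geq\delta_1I(\psi,0)-C .
\end{equation}
Acting by $G^\C$ and adding constants to $\vp$ do not change $\psi$. They add arbitrary affine functions of $y$ to $u_y$, and hence to $e$. So we can also arrange that $e$ is maximal at $y_0$, and that $u_*:=\tu_{y_0}$ satisfies $\int u_*\eta^d=0$. Put
\[
f=e(y_0)-e\geq0,\qquad D=\int\chi f\,\dd\nu,\qquad K=1+I(u_*,0),\qquad\cN=K+\ld D .
\]
By Proposition~\ref{prop:stable},
\begin{equation}\label{eq:gain}
\tau(\chi f)\geq\delta_0D .
\end{equation}

\smallskip
\noindent\emph{Step 2: the family $\tu_y$ is almost constant.}
Let $y'=(y+y_0)/2$. Concavity of $u_y$ gives $\tu_{y'}\geq t\tu_y+(1-t)u_*$, where $t=\kappa(y)/2\kappa(y')\in[\frac13,\frac23]$. Along the segment from $u_*$ to $\tu_y$, the second derivative of $\E_1$ is non-positive. On the middle half of the segment it is at most $-C^{-1}I(\tu_y,u_*)$. Hence
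\[
e(y_0)\geq e(y')\geq\tfrac12\big(e(y)+e(y_0)\big)+C^{-1}I(\tu_y,u_*),
\]
that is,
\begin{equation}\label{eq:If}
I(\tu_y,u_*)\leq Cf(y).
\end{equation}
Since $|e(y_0)|\leq CK$, we also have $|\E_1(\tu_y)-\E_1(u_*)|\leq f(y)+C\ld^{-1}(1+|y|)K$. Lemma~\ref{lem:dist} then yields
\[
\dist(\tu_y,u_*)\leq\vep K+C_\vep f(y)+C\ld^{-1}(1+|y|)K,\qquad\|\tu_y\|\leq C(K+f(y)).
\]
On the support of $\chi$ we have $|y|\leq2R=o(\ld)$. Integrating, and letting $j\to\infty$ before $\vep\to0$, we obtain
\begin{equation}\label{eq:small}
\int(1+|y|)\dist(\tu_y,u_*)\,\chi\,\dd\nu=o(\cN),\qquad
\ld^{-1}\!\int(1+|y|)^2\|\tu_y\|\,\chi\,\dd\nu=o(\cN).
\end{equation}

\smallskip
\noindent\emph{Step 3: the energy terms.}
For $0\leq t\leq1$ we have, as equivariant forms,
\begin{equation}\label{eq:expand}
\eta_x+t\,\ddc u_x=(\eta+t\,\ddc\tu_x)+\sum x_i\,(\theta_i+Bt\,\ddc\tu_x).
\end{equation}
The moment map of $\ddc\tu_x$ is uniformly bounded, since $\tu_x\in\cH(F)$. Therefore
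\[
\E_1[x](u_x)=e+\sum x_i\Psi_i(\tu_x)+O(|x|^2\|\tu_x\|),
\]
for fixed Lipschitz functionals $\Psi_i$ vanishing at $0$. Likewise, $\E_{\langle\zeta,z\rangle}[x](u_x)$ and $\E_1^{\Ric}[x](u_x)$ differ from $\E_{\langle\zeta,z\rangle}(\tu_x)$ and $\E_1^{\Ric}(\tu_x)$ by $O(|x|\,\|\tu_x\|)$. Inserting \eqref{eq:taylor} and using the second estimate in \eqref{eq:small}, we find
\[
\ld^r\mathbf P_{v_1,w_1}=-\ld\tau(\chi e)-\sum_i\tau\big(\chi y_i\Psi_i(\tu_y)\big)+\tau'\big(\chi\E_{\langle\zeta,z\rangle}(\tu_y)\big)-2\int\chi V\E_1^{\Ric}(\tu_y)\,\dd y+o(\cN).
\]
By the first estimate in \eqref{eq:small}, we may replace $\tu_y$ by $u_*$ in the last three terms. The sum over $i$ then becomes $\sum\tau(\chi y_i)\Psi_i(u_*)=o(K)$. By \eqref{eq:beta},
\[
-\ld\tau(\chi e)=\ld\tau(\chi f)+A\beta\,\E_1(u_*)+o(K).
\]
Since $\tau'(\chi)=A+o(1)$ and $\gamma\to\lext$, we conclude from \eqref{eq:gain} that
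\begin{equation}\label{eq:energy}
\ld^r\mathbf P_{v_1,w_1}(\vp)\geq\delta_0\ld D+A_1\big(\E_{\lext}-2\E_1^{\Ric}\big)(u_*)-o(\cN).
\end{equation}

\smallskip
\noindent\emph{Step 4: the entropy term.}
We show that $\psi$ is close to $u_*$. By \eqref{eq:DH}, \eqref{eq:taylor} and \eqref{eq:expand},
\[
A_1\big(\eta_{u_*}^{[d]}-\eta_\psi^{[d]}\big)=\int\chi V\big(\eta_{u_*}^{[d]}-\eta_{\tu_y}^{[d]}\big)\dd y+O\Big(\ld^{-1}\!\int\chi V(1+|y|)(\eta+\eta_{u_*}+\eta_{\tu_y})^d\,\dd y\Big).
\]
Integrate $\psi-u_*$ against this identity. The left side gives $A_1I(\psi,u_*)$. For the first term on the right, use integration by parts, Cauchy--Schwarz, \eqref{eq:tri}, and \eqref{eq:grad} with $u''=(u_*+\tu_y)/2$. With \eqref{eq:If}, these give
\begin{align*}
\Big|\int_F(\psi-u_*)(\eta_{u_*}^{[d]}-\eta_{\tu_y}^{[d]})\Big|
&\leq C\big(I(\psi,u_*)+I(u_*,\tu_y)\big)^{\frac12}I(u_*,\tu_y)^{\frac12}\\
&\leq\vep I(\psi,u_*)+C_\vep f(y).
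\end{align*}
By \eqref{eq:mixed}, \eqref{eq:tri} and \eqref{eq:If}, the error term contributes at most $C\ld^{-1}(K+I(\psi,u_*))+CD$. Fixing $\vep$ small, we obtain
\[
I(\psi,u_*)\leq C\cN/\ld .
\]

This has two consequences. First, $K\leq CI(\psi,0)+C+o(\cN)$, by \eqref{eq:tri}. Second, the functional $\E_{\lext}-2\E_1^{\Ric}$ is Lipschitz and is unchanged by adding constants. So Lemma~\ref{lem:dist}, applied to $u_*$ and to the translate of $\psi$ with the same value of $\E_1$, lets us replace $u_*$ by $\psi$ in \eqref{eq:energy}.

Combining this with \eqref{eq:redM} and \eqref{eq:redEnt} gives
\[
\Gamma\M_{v_1,w_1}(\vp)+\vep\Ent(\vp)\geq\delta_0\ld D+A_1\M^F(\psi)-o(\cN)-C_{j,\vep}.
\]
Here the term $o(\cN)$ does not depend on $\vep$. By \eqref{eq:MF} there is $\delta_2>0$ such that, for all large $j$ and all $\vep>0$,
\begin{equation}\label{eq:core}
\Gamma\M_{v_1,w_1}(\vp)+\vep\Ent(\vp)\geq\delta_2\,\cN-C_{j,\vep}.
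\end{equation}

\smallskip
\noindent\emph{Step 5: away from the face.}
We first bound $S=\max(0,\sup_X\vp)$. At each point, $\Phi=u_x+\langle x,\rho\rangle$, where $x$ is the value of the moment map, which is bounded. The concave function $y\mapsto u_y$ lies below its tangent plane at $y_0$. Its value and gradient at $y_0$ are controlled by its $L^1$ norm on the ball $\mathcal B$ of radius $\frac12$ about $y_0$. Hence
\[
\Phi(\cdot,\rho)\leq C+C\ld\int_{\mathcal B}|u_y|\,\dd y\qquad\text{for }|\rho|\leq1 .
\]
Since $\|\tu_y\|\leq C(K+f)$, the $\Omega$-mean of $\vp$ on the compact set $\{|\rho|\leq1\}$ is at most $C\ld(K+D)$. The standard bound $\int_X(\sup\vp-\vp)\om^n\leq C$ then gives
\begin{equation}\label{eq:sup}
S\leq C\ld\,\cN .
\end{equation}

Put $\vp'=\vp-S\leq0$. In what follows, differentials of weights are taken in the variables $(x,z)$. On $\{|y|\geq R\}$ we have $h\to\infty$ uniformly, so $h/\ell\geq1$ there. Moreover,
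\[
w=\ld(b-h)\,v/\ell,\qquad|\dd v|\leq C\ld\,v/\ell,\qquad|\dd\chi|\leq C\ld/R=o(\ld).
\]
Thus $w+C_0(v+|\dd v|+|\dd\chi|v)\leq-v$ on that set, for large $j$. Consequently
\[
w_2+C_0(v_2+|\dd v_2|)\leq-v_2+g_1,\qquad g_1:=C_0\,\chi|\dd\chi|\,v .
\]
Lemma~\ref{lem:crude} gives $\M_{v_2,w_2}(\vp')\geq-\E_{v_2}(\vp')+\E_{g_1}(\vp')-C_j$.

The weight $g_1$ is supported in $\{R\leq|y|\leq2R\}$, and $\nu(\{|y|\geq R\})\leq CR^{-3}$. By \eqref{eq:redE} and \eqref{eq:sup},
\[
\Gamma\,|\E_{g_1}(\vp')|\leq\frac{C\ld}R\int_{|y|\geq R}(K+f+S)\,\chi\,\dd\nu+C_j\leq o(\cN)+C_j .
\]
By \eqref{eq:tailFut} and \eqref{eq:sup}, $\Gamma\M_{v_2,w_2}$ changes by $o(\cN)$ when $\vp'$ is replaced by $\vp$. Hence
\begin{equation}\label{eq:tail}
\Gamma\M_{v_2,w_2}(\vp)\geq-\Gamma\,\E_{v_2}(\vp')-o(\cN)-C_j .
\end{equation}

\smallskip
\noindent\emph{Step 6: conclusion.}
Fix $j$ large, and add \eqref{eq:core} and \eqref{eq:tail}:
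\[
\Gamma\M_{v,w}(\vp')+\vep\Ent(\vp')\geq\tfrac12\delta_2\,\cN-\Gamma\,\E_{v_2}(\vp')-C_{j,\vep}.
\]
By \eqref{eq:redE} and \eqref{eq:sup}, $-\E_{v_1}(\vp')\leq C_j\cN$. Also
\[
-\E_{v_1}(\vp')-\E_{v_2}(\vp')\geq-(\min v)\,\E_1(\vp'),
\]
and both terms on the left are non-negative. So Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Construction of scalar-flat cones}

\subsection{Existence}

\begin{thm}\label{thm:weighted}
Suppose that $(X,L)$ has an extremal face. There is $\Lambda_0>0$ such that, for every integer $m\geq n+2$ and every real $s\geq\Lambda_0m$, the class $2\pi c_1(L)$ contains a $(v,w)$-cscK metric with weights of the form \eqref{eq:weights}, where $\ell>0$ and $c>0$. Moreover:
\begin{enumerate}
\item if $X$ is toric, $\Lambda_0$ can be chosen to depend only on $n$;
\item if $X$ is extremal, it may be an orbifold, and the conclusion also holds for $s\leq-\Lambda_0m$, with $c<0$.
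\end{enumerate}
\end{thm}

\begin{proof}
\emph{Case 1: $F=X$.} For an affine function $\gamma=\beta+\langle\zeta,z\rangle$ on $P$, put
\[
\ell=1-\langle\zeta,z\rangle/s,\qquad v=\ell^{-m},\qquad w=\gamma\,\ell^{-m-1}.
\]
This is \eqref{eq:weights} with $c=s+\beta$. As $\log v=-(m/s)\cdot s\log\ell$, the weights depend smoothly on $(m/s,1/s,\gamma)$ near $(0,0,\lext)$. At $(0,0,\gamma)$ they equal $(1,\gamma)$. The map $\gamma\mapsto\Fut_{1,\gamma}$ is an affine isomorphism. So the implicit function theorem gives a smooth function $\gamma(m/s,1/s)$, equal to $\lext$ at the origin, for which $\Fut_{v,w}\equiv0$.

The openness theorem of \cite{ALL}, valid on orbifolds \cite[Lemma 2.6]{ALP}, says that a weighted cscK metric persists along any smooth finite-dimensional family of weights with vanishing Futaki invariant. This proves (2).

\smallskip
\emph{Case 2: $0<\dim F<n$.} If the statement fails, it fails along a sequence with $\ld_j=s_j/m_j\to\infty$. We may assume that $m_j$ converges in $[n+2,\infty]$. This contradicts Propositions~\ref{prop:futaki} and \ref{prop:coercive}, by Theorem~\ref{thm:JP}.

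\smallskip
\emph{Case 3: $F$ is a point.} Then $r=n$ and $X$ is toric, so it suffices to prove (1). We argue along a sequence as in Case 2, now letting $(X,L)$ vary with $j$. Choose lattice coordinates in which $P$ has a vertex at $0$ with tangent cone $\R^n_+$. Every edge has lattice length at least one, so
\[
\{y\in\R^n_+:|y|\leq\ld\}\subset\ld P\subset\R^n_+ .
\]
Take $v=V(\langle a,y\rangle)$ and $w=\ld W(\langle a,y\rangle)$, with $y=\ld x$ and with $(a,b)$ as parameters. These weights have the form \eqref{eq:weights} with $c=\ld(m+b)$.

Lemma~\ref{lem:reduction} now holds with no condition on supports, with $P$ in place of $\R^r_+$ and all toric divisors in place of the $U_i$. The proof is the same, and \eqref{eq:redM} becomes the weighted form of Donaldson's formula \cite{Do,La,Ju}. Thus $\Fut_{v,w}=(2\pi)^n\mathcal L$ on affine functions, and
\begin{equation}\label{eq:toric}
\M_{v,w}(\vp)+\vep\Ent(\vp)\geq(2\pi)^n\mathcal L(-u)-C_{j,\vep},\qquad
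\mathcal L(f):=2\int_{\partial P}fv\,\dd\sigma-\int_Pfw\,\dd x .
\end{equation}
Here $-u$ is the symplectic potential and $\dd\sigma$ is the lattice measure. In the variable $y$,
\begin{equation}\label{eq:Lsplit}
\ld^{n-1}\mathcal L(f)=\tau(\mathbf 1_{\ld P}\,f)+2\int_{\partial'}fV\dd\sigma ,
\end{equation}
where $\partial'$ is the union of the facets of $\ld P$ that do not contain $0$.

Each of these facets is at lattice distance at least $\ld$ from $0$. So $\dd\sigma\leq\ld^{-1}\iota_E\dd y$ on $\partial'$, where $E$ is the Euler field. Also $|y|\geq\ld$ on $\partial'$. Projecting radially to $\{|y|=1\}$ and using \eqref{eq:decay} with $q_0=2$, we get
\[
\int_{\partial'}(1+|y|)V\dd\sigma\leq C\ld^{-1}\sup_{T\geq\ld}T^{n+1}T^{-n-2}=C\ld^{-2},\qquad
\int_{|y|\geq\ld}(1+|y|)\,\dd\nu\leq C\ld^{-1},
\]
with $C$ independent of $P$. Hence $\ld^{n-1}\mathcal L(f)=\tau(f)+O(\ld^{-1})$ for $f=1,y_1,\dots,y_n$. By Lemma~\ref{lem:moments} and the degree argument of Proposition~\ref{prop:futaki}, for large $j$ we can choose $(a,b)$, converging to the balanced value, with $\Fut_{v,w}\equiv0$. In particular $c>0$.

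Use $\T^\C$ and constants to normalize $f=-u$ so that $f\geq0$ and $f$ vanishes at $y=y_0$. By \eqref{eq:Lsplit} and Proposition~\ref{prop:stable} with $\chi_j=\mathbf 1_{\ld P}$, for large $j$ there is $\delta_j>0$ with $\mathcal L(f)\geq\delta_j\int_Pf\,\dd x$. Since $f\geq0$, we have $\Phi(\rho)\leq\max_{x\in P}\langle x,\rho\rangle\leq\Phi_0(\rho)+C_j$, so $\vp\leq C_j$. Finally, $(2\pi)^n\int_Pf\,\dd x=-\E_1(\vp)$ up to a constant. So \eqref{eq:toric} gives the hypothesis of Lemma~\ref{lem:criterion} for $\vp-C_j$, and Theorem~\ref{thm:JP} provides the metric.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
Take $\Lambda=(n+2)\Lambda_0$. If $p\,s_Z\geq\Lambda k$, then $s=p\,s_Z\geq\Lambda_0(n+k+1)$. Apply Theorem~\ref{thm:weighted} and Lemma~\ref{lem:product}. For $(\PP^k,\cO(1))$ we have $s_Z=2k(k+1)$, so $pk\geq\Lambda$ is sufficient.
\end{proof}

\subsection{Necessity}

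\begin{prop}\label{prop:converse}
Suppose that $\Aut_{\rm r}(X)$ contains no non-trivial torus, and let $(Z,L_Z)$ be any polarized manifold. If $Y(X\times Z,L\boxtimes L_Z)$ is scalar-flat, then $2\pi c_1(L)$ contains a cscK metric.
\end{prop}

\begin{proof}
A maximal torus $\T$ of $\Aut_{\rm r}(X\times Z)$ acts only on $Z$. By hypothesis $X\times Z$ has a weighted cscK metric, so the corresponding $\M_{v,w}$ is coercive. Fix an invariant metric $\om_Z$, and restrict to the metrics $\om_\vp+\om_Z$ with $\vp\in\cH(X)$. On these, $\Scal_v=v\Scal(\om_\vp)+\Scal_v(\om_Z)$. Since $\Fut_{v,w}(1)=0$, the restriction of $\M_{v,w}$ is $\int_Z\MA_v(0)$ times the Mabuchi energy of $X$.

The functional $I$ of a product metric is a positive linear combination of those of its factors, and $\T^\C$ does not move $\om_\vp$. So the Mabuchi energy of $X$ is bounded below by $\delta I(\vp,0)-C$. Hence $X$ has a cscK metric \cite{CC}.
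\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Clearly (b) implies (a), and (a) implies (c) by Proposition~\ref{prop:converse}. Assume (c). If $X$ is cscK, then $X$ is an extremal face of itself. Otherwise a maximal torus is non-trivial, and it has rank one because $X$ is not toric. Let $F$ be the minimum set of its Hamiltonian. By \cite{BB}, $X$ is birational to $F\times\PP^{2-\dim F}$. So $F$ is a curve of positive genus. Such a curve is cscK and has trivial $\Aut_{\rm r}$, so it is an extremal face. Theorem~\ref{thm:A} gives (b).
\end{proof}

\begin{eg}\label{ex:sharp}
We show that none of the conditions (i)--(iii) can be omitted. In each case below, $\cY_{p,k}$ is never scalar-flat, for any polarization of $X$. We use the Matsushima theorem of \cite[Appendix B]{La}: a weighted cscK metric forces the connected centralizer of $\T$ in $\Aut_{\rm r}$ to be reductive. Let $\Sigma$ be an elliptic curve and let $\mathcal E\to\Sigma$ be the non-split extension of $\cO$ by $\cO$.

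\smallskip
(i) Let $X=\PP(\mathcal E\oplus\cO)$. The maximal torus is a circle. Its fixed component $\PP(\cO)\cong\Sigma$ satisfies (ii) and (iii), but has codimension two. The centralizer of the circle is $\C^*\times(\C,+)$, which is not reductive.

\smallskip
(ii) Let $M=\PP(\cO\oplus\mathcal L)\to\Sigma$ with $\deg\mathcal L=2$. This surface is extremal in every K\"ahler class \cite{ACGT}. The group $\Aut_{\rm r}(M)=H^0(\mathcal L)\rtimes\C^*$ acts by affine maps on the fibres of $\mathcal L\subset M$. Two distinct points $o_1,o_2$ of one fibre of $\mathcal L$ have common stabilizer $(\C,+)$. Let $X$ be the blow-up of $M\times\PP^1$ at $(o_1,\infty)$ and $(o_2,\infty)$. The maximal torus is the rotation of $\PP^1$, and $F=M\times\{0\}$ satisfies (i) and (iii). The connected centralizer is again $\C^*\times(\C,+)$.

\smallskip
(iii) Let $X=\PP(\mathcal E)\times\PP^1$. Then $F=\PP(\mathcal E)\times\{0\}$ satisfies (i) and (ii). Since $\Aut_{\rm r}(\PP(\mathcal E))=(\C,+)$, the surface $\PP(\mathcal E)$ has no cscK metric. Apply Proposition~\ref{prop:converse} to it, with $Z=\PP^1\times\PP^k$.
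\end{eg}

\end{document}
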